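\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Next}{\overline{N}{}^{+}}

\begin{document}

\title{On the comparison of operator valued weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
L. Zsid\'o has shown that two semi-finite, normal operator valued weights $E_1,E_2$ from a von Neumann algebra $M$ to a subalgebra $N$ satisfy $E_2\leq E_1$ as soon as they agree on $\fM_{E_1}$. He also showed that this agreement is equivalent to the agreement of $\theta\circ E_1$ and $\theta\circ E_2$ on $\fM_{\theta\circ E_1}$ for all faithful, semi-finite, normal weights $\theta$ on $N$. His proof goes through modular theory and a comparison theorem for scalar weights.

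Here we prove the theorem in a few lines and without modular theory, by compressing $a\in M^+$ with $(1+E_1(a))^{-1/2}$. The proof also shows that a single $\theta$ always suffices, which Zsid\'o obtained for equal supports and left open in general.

Independently, we give a short proof of his theorem on scalar weights.
\end{abstract}

\maketitle

\section*{Introduction}

If two weights $\varphi,\psi$ agree wherever $\varphi$ is finite, then obviously $\psi\leq\varphi$. For operator valued weights $E_1,E_2$ from a $W^*$-algebra $M$ to a $W^*$-subalgebra $1_M\in N\subset M$ the corresponding statement needs a proof, since an unbounded value $E_1(a)$ need not be infinite.

The statement is due to Zsid\'o. For semi-finite, normal $E_1,E_2$ he proves in \cite{Z2}, Theorem 4.5, that the condition
\begin{equation*}
\fM_{E_1}\subset\fM_{E_2}\quad\text{and}\quad E_2=E_1\text{ on }\fM_{E_1}\cap M^+ \tag{$*$}
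\end{equation*}
implies $E_2\leq E_1$, and that it holds if and only if
\begin{equation*}
\fM_{\theta\circ E_1}\subset\fM_{\theta\circ E_2}\quad\text{and}\quad
\theta\circ E_2=\theta\circ E_1\text{ on }\fM_{\theta\circ E_1}\cap M^+ \tag{$*_\theta$}
\end{equation*}
for every faithful, semi-finite, normal weight $\theta$ on $N$. When $E_1$ and $E_2$ have the same support, he shows with Connes cocycles that one such $\theta$ is enough (\cite{Z2}, Theorem 4.8). Whether the support assumption can be dropped is left open in \cite{Z2}, Remark 4.9.

The proof in \cite{Z2}, the only one we know, first reduces to faithful $E_1$. It then uses the invariance of $\fM_{E_1}$ under the modular group of $\theta\circ E_1$ to apply a comparison theorem for scalar weights, \cite{Z2}, Theorem 3.1. That theorem extends results of Pedersen and Takesaki (\cite{PT}, Lemma 5.2) and of Zsid\'o (\cite{Z1}, Lemma 2.1). It is proved with regularizing nets, whose convergence is derived from Akemann's theorem on the Mackey topology. Our purpose is to show that none of these steps is needed.

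Section 1 fixes notation and states the three basic facts on weights and on the extended positive part that we use.

Section 2 treats the scalar theorem for its own sake (Theorem \ref{scalar}). Gaussian smoothing is weak${}^*$-continuous, and a closed subspace is weakly closed. These two remarks make regularizing nets unnecessary.

Section 3 contains the main result, Theorem \ref{main}, and \emph{does not depend on Section 2}. For $a\in M^+$ put $y=(1+E_1(a))^{-1/2}\in N$. Then $E_1(yay)$ is bounded, so $(*)$ gives $yE_2(a)y=yE_1(a)y$. As the range of $y$ is the whole form domain of $E_1(a)$, this yields at once both $E_2\leq E_1$ and $(*_\theta)$. Conversely, $(*_\theta)$ for one $\theta$ compares $E_2(a)$ with a bounded $E_1(a)$ on a dense subspace of the GNS space of $\theta$, and this yields $(*)$. Supports play no role, so the question in \cite{Z2}, Remark 4.9 has a positive answer.

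\section{Preliminaries}

Our terminology is that of \cite{St} and \cite{Z2}. We write $\omega_\xi$ for the functional $x\mapsto(x\xi\,|\,\xi)$. The $w$-topology of a $W^*$-algebra $M$ is its weak${}^*$ topology, and the $s$-topology is given by the semi-norms $x\mapsto\omega(x^*x)^{1/2}$, $\omega\in M_*^+$.

For a weight $\varphi$ on $M$, let $\fN_\varphi=\{x\in M;\ \varphi(x^*x)<\infty\}$. The linear span of the cone $\{a\in M^+;\ \varphi(a)<\infty\}$ is denoted by $\fM_\varphi$, and its positive part is this cone. If $\varphi$ is faithful, semi-finite and normal, its GNS representation on $H_\varphi$ is faithful and normal, and we identify $M$ with its image. The canonical vectors $x_\varphi$, $x\in\fN_\varphi$, are dense in $H_\varphi$. Every $W^*$-algebra has such a weight.

The extended positive part $\Next\supset N^+$ of a $W^*$-algebra $N$ consists of the additive, positively homogeneous, lower semicontinuous maps $m:N_*^+\to[0,\infty]$, ordered pointwise. We denote the value of $m$ at $\omega$ by $\omega(m)$. For $y\in N$, the value of $y^*my\in\Next$ at $\omega$ is the value of $m$ at $\omega(y^*\cdot\,y)$. In particular,
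\begin{equation}\label{vector}
\omega_\xi(y^*my)=\omega_{y\xi}(m).
\end{equation}

For $1_M\in N\subset M$, an operator valued weight is an additive, positively homogeneous map $E:M^+\to\Next$ such that
\begin{equation}\label{module}
E(y^*ay)=y^*E(a)y,\qquad a\in M^+,\ y\in N.
\end{equation}
The linear span of the cone $\{a\in M^+;\ E(a)\in N^+\}$ is denoted by $\fM_E$, and its positive part is this cone.

Let $N$ act as a von Neumann algebra on a Hilbert space $H$. We use the following standard facts.

\begin{itemize}
\item[(A)] For $m\in\Next$ there are a projection $e\in N$ and a positive self-adjoint operator $A$ on $eH$, affiliated with $eNe$, such that $\omega_\xi(m)=\|A^{1/2}\xi\|^2$ for $\xi\in\mathcal{D}(A^{1/2})$, and $\omega_\xi(m)=\infty$ for all other $\xi\in H$ (\cite{H1}, Lemma 1.4).
\item[(B)] Every $m\in\Next$ is the pointwise limit of an increasing sequence $(b_n)$ in $N^+$. A normal weight $\theta$ on $N$ extends to $\Next$ by $\theta(m)=\sup_n\theta(b_n)$, for any such sequence (\cite{H1}, Corollary 1.6 and Proposition 1.10). This extension is the one used to define $\theta\circ E$.
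\item[(C)] Every normal weight on $N$ is a sum $\sum_\iota\omega_{\xi_\iota}$ of vector functionals (\cite{H} and \cite{PT}, Theorem 7.2).
\end{itemize}

By (B) and monotone convergence, the identities
\begin{align}
\theta(m)&=\sum_\iota\omega_{\xi_\iota}(m)
&&\text{if }\theta=\sum_\iota\omega_{\xi_\iota},\label{sum}\\
\theta(y^*my)&=\omega_{y_\theta}(m)
&&\text{if $\theta$ is faithful, semi-finite, normal and }y\in\fN_\theta\label{gns}
\end{align}
pass from $m\in N^+$ to all $m\in\Next$. Moreover, for $m\in\Next$ and $b\in N^+$,
\begin{equation}\label{bounded}
\omega_\xi(m)\leq\omega_\xi(b)\text{ for a dense set of }\xi\in H
\quad\Longrightarrow\quad m\in N^+.
\end{equation}
Indeed, the sequence in (B) then satisfies $b_n\leq b$, so its limit lies in $N^+$.

\section{Comparison of weights}

In this section $\varphi$ is a faithful, semi-finite, normal weight on $M\subset B(H_\varphi)$, with modular group $\sigma$, modular operator $\Delta$, modular conjugation $J$ and centralizer $M^\varphi$. If $x\in\fN_\varphi$, $t\in\mathbb{R}$ and $c\in M$ is $\sigma$-entire, then $\sigma_t(x)$ and $xc$ lie in $\fN_\varphi$ and
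\begin{equation}\label{modular}
\sigma_t(x)_\varphi=\Delta^{it}x_\varphi,\qquad
(xc)_\varphi=J\sigma_{i/2}(c)^*Jx_\varphi
\end{equation}
(see \cite{St}, \S 2, and \cite{Co}, Lemme 7). For $z\in\mathbb{C}$ put
\[
R_z(x)=\frac1{\sqrt\pi}\int_{\mathbb{R}}e^{-(t-z)^2}\sigma_t(x)\,{\rm d}t,\qquad x\in M.
\]
Then $R_z(1_M)=1_M$, and $R_0(x)$ is entire with $\sigma_z(R_0(x))=R_z(x)$. Each $R_z$ is $w$-continuous: for $\omega\in M_*$ the map $t\mapsto\omega\circ\sigma_t$ is norm continuous, so $\omega\circ R_z$ is a Bochner integral in $M_*$.

We give $M\times H_\varphi$ the product of the $s$-topology and the norm topology. The associated weak topology is the product of the $w$-topology and the weak topology of $H_\varphi$. Thus closed linear subspaces are closed in the latter topology too.

\begin{lemma}\label{closure}
Let $\psi$ be a normal weight on $M$. If $\psi(x^*x)=\|\xi\|^2$ for all $(x,\xi)$ in a linear subspace $V\subset M\times H_\varphi$, then the same holds on the closure of $V$.
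\end{lemma}

\begin{proof}
By (C), $q(x)=\psi(x^*x)^{1/2}$ is subadditive and $s$-lower semicontinuous. Hence $q(x)\leq\|\xi\|$ on $\overline V$. For $(x,\xi)\in\overline V$ and $(x_0,\xi_0)\in V$ we get
\[
\|\xi_0\|=q(x_0)\leq q(x)+q(x_0-x)\leq q(x)+\|\xi_0-\xi\|.
\]
Letting $\xi_0\to\xi$ gives $\|\xi\|\leq q(x)$.
\end{proof}

Fix $a\in(M^\varphi)^+$ and put $\varphi_a=\varphi(a^{1/2}\cdot a^{1/2})$. Define $\Lambda x=(xa^{1/2})_\varphi$ for $x\in\fN_{\varphi_a}$, so that $\|\Lambda x\|^2=\varphi_a(x^*x)$. The graph of $\Lambda$ is closed. Indeed, if $(x,\xi)$ is in its closure, Lemma \ref{closure} gives first $x\in\fN_{\varphi_a}$ and then, applied to $(0,\xi-\Lambda x)$, gives $\xi=\Lambda x$.

\begin{lemma}\label{core}
If $\fM\subset\fN_{\varphi_a}$ is a $w$-dense, $\sigma$-invariant subalgebra of $M$, then the closure $G$ of $\{(x,\Lambda x);\ x\in\fM\}$ is the graph of $\Lambda$.
\end{lemma}

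\begin{proof}
We know that $G$ is contained in the graph. For $x\in\fM$ and $t\in\mathbb{R}$, the pair $(y\sigma_t(x),\,y\Delta^{it}\Lambda x)$ belongs to $G$ for all $y\in\fM$, hence by density for all $y\in M$. Integrating against $\pi^{-1/2}e^{-t^2}$, we see that $G$ contains a pair with first entry $yR_0(x)$. If $y\in\fN_\varphi$, its second entry $(yR_0(x)a^{1/2})_\varphi$ is given by (\ref{modular}). Therefore
\[
\big(\,yR_0(x),\ Ja^{1/2}R_{i/2}(x)^*Jy_\varphi\,\big)\in G,
\qquad x\in\fM,\ y\in\fN_\varphi.
\]
This pair is a weakly continuous function of $x\in M$, so we may take $x=1_M$. Thus
\begin{equation}\label{first}
(y,\Lambda y)\in G,\qquad y\in\fN_\varphi.
\end{equation}

Let $s\in M^\varphi$ be the support of $a$. By (\ref{first}), $(y(1_M-s),0)\in G$ for all $y\in\fN_\varphi$, hence for all $y\in M$. Now let $x\in\fN_{\varphi_a}$ and $c_n=a^{1/2}(a^{1/2}+1/n)^{-1}$, so that $c_n\nearrow s$. As $xa^{1/2}\in\fN_\varphi$, (\ref{modular}) gives $xc_n\in\fN_\varphi$ and
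\[
\Lambda(xc_n)=Jc_nJ\Lambda x\longrightarrow JsJ\Lambda x=\Lambda x.
\]
So $(xs,\Lambda x)\in G$ by (\ref{first}). Adding $(x(1_M-s),0)$ we obtain $(x,\Lambda x)\in G$.
\end{proof}

\begin{theorem}\label{scalar}
Let $\varphi$ be a faithful, semi-finite, normal weight on $M$, $a\in(M^\varphi)^+$, and $\psi$ a normal weight on $M$. Suppose that $\psi(x^*x)=\varphi_a(x^*x)$ for all $x$ in a $w$-dense, $\sigma$-invariant subalgebra of $M$ contained in $\fN_{\varphi_a}$. Then $\psi=\varphi_a$ on $\fM_{\varphi_a}\cap M^+$. In particular, $\psi\leq\varphi_a$.
\end{theorem}

\begin{proof}
By Lemmas \ref{closure} and \ref{core}, $\psi(x^*x)=\|\Lambda x\|^2=\varphi_a(x^*x)$ for all $x\in\fN_{\varphi_a}$.
\end{proof}

\begin{remark}
Since $\fM_{\varphi_a}\subset\fN_{\varphi_a}$, this contains \cite{Z2}, Theorem 3.1. That theorem also asserts equality on the positive part of some $\sigma$-invariant hereditary ${}^*$-subalgebra of $\fM_{\varphi_a}$ containing the positive part of the given subalgebra. We see that $\fM_{\varphi_a}$ itself will do. For $a=1_M$ this form of the conclusion is in Katayama \cite{Ka}, Lemma 2.1.

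The combination of Gaussian smoothing with (\ref{modular}), and the passage from $\fN_\varphi$ to $\fN_{\varphi_a}$ by functions of $a$, come from \cite{PT}, \cite{Z1} and \cite{Z2}. Comparing weights on a core of the GNS map is also a known method; see Kustermans and Vaes \cite{KV}, Proposition 1.14 and its corollary. The saving here is the direct substitution $x=1_M$ in the proof of Lemma \ref{core}.
\end{remark}

\section{Comparison of operator valued weights}

From now on only Section 1 is used. We start with a classical property of closed positive forms (cf.\ \cite{K}, Chapter VI, \S 2).

\begin{lemma}\label{range}
Let $N\subset B(H)$ be a von Neumann algebra and $m\in\Next$. There is $y\in N^+$ such that
\[
ymy\in N^+\qquad\text{and}\qquad yH=\{\xi\in H;\ \omega_\xi(m)<\infty\}.
\]
\end{lemma}

\begin{proof}
With $e$ and $A$ as in (A), put $y=(1+A)^{-1/2}e$. By the spectral theorem, $yH=\mathcal{D}(A^{1/2})$ and $\omega_\eta(ymy)=\|A^{1/2}y\eta\|^2\leq\|\eta\|^2$ for all $\eta\in H$. So $ymy\in N^+$ by (\ref{bounded}).
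\end{proof}

Condition (i) below is $(*)$, because $\fM_{E_1}$ is spanned by its positive part. For the same reason (\ref{theta}) is $(*_\theta)$. Hence the theorem contains Theorems 4.5 and 4.8 of \cite{Z2}. It does not require $E_1,E_2$ to be semi-finite or normal.

\begin{theorem}\label{main}
Let $M$ be a $W^*$-algebra, $1_M\in N\subset M$ a $W^*$-subalgebra, and $E_1,E_2:M^+\to\Next$ operator valued weights. The following are equivalent:
\begin{itemize}
\item[(i)] $E_2(a)=E_1(a)$ for all $a\in M^+$ with $E_1(a)\in N^+$.
\item[(ii)] Every normal weight $\theta$ on $N$ satisfies
\begin{equation}\label{theta}
\theta(E_2(a))=\theta(E_1(a))\quad\text{for all $a\in M^+$ with }\theta(E_1(a))<\infty.
\end{equation}
\item[(iii)] Every faithful, semi-finite, normal weight $\theta$ on $N$ satisfies {\rm(\ref{theta})}.
\item[(iv)] Some faithful, semi-finite, normal weight $\theta$ on $N$ satisfies {\rm(\ref{theta})}.
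\end{itemize}
These conditions imply $E_2\leq E_1$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $N\subset B(H)$ and $a\in M^+$, and choose $y$ for $m=E_1(a)$ by Lemma \ref{range}. Then $E_1(yay)=yE_1(a)y\in N^+$, so (i) and (\ref{module}) give
\[
yE_2(a)y=yE_1(a)y.
\]
By (\ref{vector}), $\omega_\xi(E_2(a))=\omega_\xi(E_1(a))$ for every $\xi\in yH$, that is, whenever the right side is finite. Write $\theta=\sum_\iota\omega_{\xi_\iota}$ by (C). If $\theta(E_1(a))<\infty$, then all $\omega_{\xi_\iota}(E_1(a))$ are finite, and summing as in (\ref{sum}) gives $\theta(E_2(a))=\theta(E_1(a))$.

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.

(iv)$\Rightarrow$(i). Let $N$ act on $H_\theta$, and let $a\in M^+$ with $E_1(a)\in N^+$. For $y\in\fN_\theta$, (\ref{module}) and (\ref{gns}) give
\[
\theta(E_j(y^*ay))=\omega_{y_\theta}(E_j(a)),\qquad j=1,2.
\]
This is finite for $j=1$. So (\ref{theta}), applied to $y^*ay$, shows that $\omega_\xi(E_2(a))=\omega_\xi(E_1(a))$ for the dense set of vectors $\xi=y_\theta$. By (\ref{bounded}), $E_2(a)$ is bounded too, and then $E_2(a)=E_1(a)$ by continuity.

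Finally, (ii) applied to $\omega\in N_*^+$ shows that $\omega(E_2(a))\leq\omega(E_1(a))$ for all $a\in M^+$. This means $E_2\leq E_1$.
\end{proof}

Applying the theorem in both directions, we recover \cite{Z2}, Corollary 4.6, and Haagerup's uniqueness result \cite{H1}, Lemma 4.8, the latter with no faithfulness assumption on $E_1,E_2$.

\begin{corollary}
Operator valued weights $E_1,E_2:M^+\to\Next$ are equal in each of the following cases:
\begin{itemize}
\item[(i)] $\fM_{E_1}=\fM_{E_2}$, and $E_1,E_2$ agree on its positive part;
\item[(ii)] $\theta\circ E_1=\theta\circ E_2$ for some faithful, semi-finite, normal weight $\theta$ on $N$.
\end{itemize}
\end{corollary}

\begin{remark}
Compressing $a$ by a function of $E_1(a)$, and decomposing $\theta$ into vector functionals, both occur in the second half of the proof of \cite{Z2}, Lemma 4.2. There the functions are spectral projections, and the argument relies on the inequality $E_2\leq E_1$, obtained beforehand from modular theory. A single operator whose range is the entire form domain gives the equality of the two forms on that domain directly, and the inequality becomes a consequence.
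\end{remark}

\end{document}
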